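# Piecewise contractions are asymptotically periodic off a zero-dimensional set of thresholds, on any complete metric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nogueira, Pires and Rosales proved that a piecewise contraction of the interval with prescribed Lipschitz branches is asymptotically periodic for almost every choice of breakpoints. We prove this on an arbitrary complete metric space, for partitions cut out by level sets of arbitrary Hölder functions. Each threshold need only avoid a set of packing dimension zero, and the branches need not be injective, smooth or affine. We also treat partitions of $\mathbb R^d$ with fractal boundaries, remove the entropy hypothesis from a criterion of Gaivão and Pires, and show that the dissipative outer billiard about every convex polygon is asymptotically periodic for all contraction rates outside a set of packing dimension zero.

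## 1. Introduction

### 1.1. Setting

Let $(X,\rho)$ be a nonempty complete metric space, $A$ a finite alphabet, and $\Phi=(\phi_a)_{a\in A}$ a family of $\lambda$-Lipschitz self-maps of $X$, where $0<\lambda<1$. A *piecewise contraction* with *switching set* $S$ is a map
$$f(x)=\phi_{\iota(x)}(x),$$
where $S\subset X$ is closed and $\iota:X\to A$ is locally constant on $X\setminus S$. The values of $\iota$ on $S$ are arbitrary.

A finite union $\Lambda$ of periodic orbits *attracts* a set $D\subset X$ if there is a constant $C$ such that every $x\in D$ has a point $p\in\Lambda$ with
$$\rho(f^kx,f^kp)\le C\lambda^k\qquad(k\ge0).$$
We call $f$ *strongly asymptotically periodic* (SAP) if some finite union of periodic orbits, disjoint from $S$, attracts every bounded set. Such a map is asymptotically periodic in the usual sense: it has finitely many periodic orbits, and every $\omega$-limit set is one of them.

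We write $\dim_H$, $\dim_P$ and $\overline{\dim}_B$ for Hausdorff, packing and upper box dimension. Recall that
$$\dim_H F\le\dim_PF=\inf\Big\{\sup_i\overline{\dim}_BF_i:\ F\subset\bigcup_{i=1}^\infty F_i\Big\}.$$

### 1.2. Previous results

**On the interval.** Nogueira, Pires and Rosales [NPR1, Theorem 1.1], [NPR2, Theorem 1.4] proved that, for $n$ given Lipschitz contractions and Lebesgue almost every choice of breakpoints $x_1<\dots<x_{n-1}$, the map is asymptotically periodic and has at most $n$ periodic orbits.

Gaivão [G2] proved that on each line $\delta\mapsto(x_1+\delta,\dots,x_{n-1}+\delta)$ the exceptional set has Hausdorff dimension zero, provided the branches are injective or have finitely many local extrema. He notes that his argument does not cover general Lipschitz branches.

The bound of $n$ periodic orbits is known for all parameters when the map is injective [NP] or piecewise increasing [GN].

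**In higher dimensions.**

- Bruin and Deane [BD] proved almost sure asymptotic periodicity for piecewise affine conformal contractions of the plane, with the translation parts as parameters.
- Chazelle [C] proved related almost sure results for piecewise linear systems given by stochastic matrices.
- Jain and Liverani [JL] proved topological genericity among piecewise smooth, piecewise injective contractions.
- Gaivão and Pires [GP] treated injective affine branches and partitions by hyperplanes. For almost every position of the hyperplanes, the orbits that never hit them are asymptotically periodic. For homotheties they obtain all orbits. They also give a criterion for bi-Lipschitz families on compact metric spaces with connected balls. It requires a transversality hypothesis (T) and a zero-entropy hypothesis (E), and they describe (E) as much the harder to verify.
- Gaivão [G1] proved that the outer billiard with contraction is asymptotically periodic for almost every pair (polygon, contraction rate).

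### 1.3. New results

Given functions $g_1,\dots,g_m:X\to\mathbb R$, a rule $R:\{-1,0,1\}^m\to A$ and thresholds $t\in\mathbb R^m$, put
$$\iota_t(x)=R\big(\operatorname{sgn}(g_1(x)-t_1),\dots,\operatorname{sgn}(g_m(x)-t_m)\big),\qquad f_t(x)=\phi_{\iota_t(x)}(x).$$
For continuous $g_j$ this is a piecewise contraction with switching set $S_t=\bigcup_j g_j^{-1}(t_j)$.

**Theorem A.** *Fix $X$ and $\Phi$. To every Hölder function $g:X\to\mathbb R$ one can associate a set $E(g)\subset\mathbb R$ with $\dim_PE(g)=0$ so that the following holds. For all Hölder functions $g_1,\dots,g_m$ and every rule $R$, the map $f_t$ is SAP whenever $t_j\notin E(g_j)$ for all $j$.*

*Moreover, the parameters $t$ for which $f_t$ is not SAP lie in a closed subset of $\mathbb R^m$ of packing dimension at most $m-1$.*

In particular, the good parameters contain an open dense set of full measure. On the interval we obtain the following improvement of the theorem of [NPR1].

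**Theorem B.** *Let $\phi_1,\dots,\phi_n:[0,1]\to(0,1)$ be Lipschitz contractions, $n\ge2$. For $0=x_0<x_1<\dots<x_n=1$, let $f=\phi_i$ on $[x_{i-1},x_i)$.*

1. *There is a set $E$ of packing dimension zero, depending only on the $\phi_i$, such that $f$ is SAP whenever $x_1,\dots,x_{n-1}\notin E$.*
2. *The parameters $(x_1,\dots,x_{n-1})$ for which $f$ is not SAP lie in a closed set of packing dimension at most $n-2$. This bound is sharp.*
3. *For every choice of breakpoints, $f$ has at most $n$ periodic orbits.*

Part 1 removes the hypothesis on the branches in [G2] and replaces Hausdorff dimension by packing dimension.

The same method gives three further results.

**Theorem C.** *Let $\iota:\mathbb R^d\to A$ be any map, and let $S$ be the union of the boundaries of the sets $\iota^{-1}(a)$. Fix a norm on $\mathbb R^d$.*

1. *For any Lipschitz contractions $\phi_a$ of $\mathbb R^d$, the map $x\mapsto\phi_{\iota(x-v)}(x)$ is SAP for all $v\in\mathbb R^d$ outside a set of Hausdorff dimension at most $\dim_HS$.*
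2. *For any linear maps $L_a$ with $\|L_a\|<1$, the map $x\mapsto L_{\iota(x)}x+b_{\iota(x)}$ is SAP for all $b\in(\mathbb R^d)^A$ outside a set of Hausdorff dimension at most $d(|A|-1)+\dim_HS$.*

Both exceptional sets are Lebesgue null as soon as $\dim_HS<d$. Part 2 is a theorem of Bruin–Deane type in every dimension, with linear parts that may be nonconformal or singular.

For a word $w=w_1\cdots w_k$ write $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_k}$. The *history* of an orbit segment is its itinerary read backwards:
$$w(x,k)=\iota(f^{k-1}x)\cdots\iota(fx)\,\iota(x),\qquad\text{so that}\qquad f^kx=\phi_{w(x,k)}(x).$$

**Theorem D.** *Let $X$ be bounded and let $(T,\nu)$ be a measure space, with outer measure $\nu^*$. For $t\in T$ let $f_t$ be a piecewise contraction with branches $\phi^t_a$ and switching set $S_t$, with $A$ and $\lambda$ independent of $t$. Let $Z_t$ be the set of points whose $f_t$-orbit avoids $S_t$. Let $\mathcal L$ be the set of all $f_t$-histories of points of $Z_t$, for all $t\in T$.*

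*Suppose there are $o\in X$ and $c,\alpha,r_0,k_0>0$ such that*
$$\nu^*\{t:\operatorname{dist}(\phi^t_w(o),S_t)\le r\}\le c\,r^\alpha \tag{T}$$
*for all $0<r<r_0$ and all $w\in\mathcal L$ of length at least $k_0$. Then for $\nu$-almost every $t$, the set $Z_t$ is attracted by a finite union of periodic orbits disjoint from $S_t$.*

Hypothesis (T) of [GP] gives this condition on a neighbourhood of the reference parameter. So their criterion holds with Hypothesis (E) deleted.

**Theorem E.** *For every convex polygon there is a set of packing dimension zero such that, for every $\lambda\in(0,1)$ outside it, the outer billiard with contraction $\lambda$ has finitely many periodic orbits, and every orbit defined for all positive times converges exponentially to one of them.*

### 1.4. Method

Two ideas come from earlier work. An attractor that misses the switching set is periodic [CGMU]. Subexponential growth of the number of itineraries makes a collision between the attractor and the switching set unlikely [BD, G2, GP].

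The difficulty is to prove subexponential growth, which can fail even for piecewise affine contractions [KR]. We do this without counting cells of refined partitions. Off the switching set, the past itinerary determines the next symbol. Positive entropy therefore requires an invariant measure that gives positive mass to the switching set. We show that only a small set of parameters admits such a measure, by comparing all ergodic measures with a single reference measure. The reference measure is a mixture of the kind used in universal source coding [R].

## 2. Negligible sets of sequences

Let $\Sigma=A^{\mathbb N}$, with left shift $\sigma$. Write $\omega|k=\omega_1\cdots\omega_k$. For $w\in A^k$, the set $[w]=\{\omega:\omega|k=w\}$ is a *$k$-cylinder*. A *subshift* is a closed set $Y\subset\Sigma$ with $\sigma Y\subset Y$. If $Y\neq\emptyset$, its entropy is
$$h(Y)=\lim_k\tfrac1k\log\#\{\omega|k:\omega\in Y\}.$$

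Besides Birkhoff's theorem, we use three standard facts about ergodic shift-invariant probability measures $\mu$ and their entropy $h(\mu)$; see [W].

- **Entropy formulas:** $h(\mu)=\lim_\ell H_\mu(\omega_{\ell+1}\mid\omega_1,\dots,\omega_\ell)=H_\mu(\omega_1\mid\omega_2,\omega_3,\dots)$.
- **Shannon–McMillan–Breiman theorem:** $-\frac1k\log\mu[\omega|k]\to h(\mu)$ for $\mu$-almost every $\omega$.
- **Variational principle:** $h(Y)$ is the supremum of $h(\mu)$ over ergodic $\mu$ with $\mu(Y)=1$.

**Definition.** A set $B\subset\Sigma$ is *negligible* if

- **(N1)** $B$ is a null set for every ergodic shift-invariant probability measure, and
- **(N2)** $B$ meets no subshift of zero entropy.

Subsets and countable unions of negligible sets are negligible.

**Lemma 1.** *There is a Borel probability measure $P$ on $\Sigma$ with the following property. Suppose $U_k$ is a union of $k$-cylinders for each $k$, and $P(U_k)\le e^{-\varepsilon k}$ for some $\varepsilon>0$ and all large $k$. Then $\limsup_kU_k$ is negligible.*

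*Proof.* Consider two countable families of probability measures on $\Sigma$:

(i) Markov measures of any order $\ell\ge1$, with uniform initial distribution on $A^\ell$ and positive rational transition probabilities $q(a\mid u)$, $u\in A^\ell$;

(ii) for each $\ell\ge1$ and nonempty $W\subset A^\ell$, the law of an infinite concatenation of independent words chosen uniformly from $W$.

List all these measures as $P_1,P_2,\dots$, and put $P=\sum_i2^{-i}P_i$.

*Proof of (N1).* Let $\mu$ be ergodic, with entropy $h$. Choose $\ell$ with $H_\mu(\omega_{\ell+1}\mid\omega_1,\dots,\omega_\ell)<h+\varepsilon/2$. Approximating the conditional probabilities by positive rational ones, we find $q$ such that
$$h':=-\int\log q(\omega_{\ell+1}\mid\omega_1\cdots\omega_\ell)\,d\mu<h+\varepsilon/2 .$$
Let $P_i$ be the corresponding Markov measure. By Birkhoff's theorem, $-\frac1k\log P_i[\omega|k]\to h'$ for $\mu$-almost every $\omega$.

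Let $G_k$ be the union of the $k$-cylinders $[w]$ with
$$\mu[w]\le e^{\varepsilon k/2}P[w].$$
Since $P\ge2^{-i}P_i$, the Shannon–McMillan–Breiman theorem shows that $\mu$-almost every $\omega$ lies in $G_k$ for all large $k$. On the other hand, for large $k$,
$$\mu(U_k\cap G_k)\le e^{\varepsilon k/2}P(U_k)\le e^{-\varepsilon k/2}.$$
By the Borel–Cantelli lemma, $\mu$-almost every $\omega$ lies in only finitely many of the sets $U_k\cap G_k$. Hence it lies in only finitely many $U_k$.

*Proof of (N2).* Let $h(Y)=0$ and $\omega\in Y$. Choose $\ell$ so that $W=\{\xi|\ell:\xi\in Y\}$ has at most $e^{\varepsilon\ell/2}$ elements. The sequence $\omega$ is a concatenation of words from $W$. Using the corresponding measure from (ii), we find constants $c,c'>0$ such that
$$P[\omega|k]\ge c\,|W|^{-\lceil k/\ell\rceil}\ge c'e^{-\varepsilon k/2}\qquad(k\ge1).$$
For large $k$ this exceeds $P(U_k)$. As $U_k$ is a union of $k$-cylinders, it follows that $\omega\notin U_k$. ∎

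**Lemma 2.** *Let $T$ be a subset of a Euclidean space, $C>0$ and $0<\theta<1$. For $t\in T$ and $k\ge1$, let $U_k(t)$ be a union of $k$-cylinders. Suppose that for every $w\in A^k$ the set $\{t:[w]\subset U_k(t)\}$ can be covered by $N_k$ sets of diameter at most $C\theta^k$.*

*(a) If $\sup_kN_k<\infty$, then $\bigcap_kU_k(t)$ is negligible for all $t$ outside a set of packing dimension zero.*

*(b) If $s>0$ and $\sum_kN_k\theta^{sk}<\infty$, then $\limsup_kU_k(t)$ is negligible for all $t$ outside a set of Hausdorff dimension at most $s$.*

*Proof.* Fix $\eta>0$ and put
$$V_k=\{t\in T:P(U_k(t))>\theta^{\eta k}\}.$$
Let $F\subset V_k$ be a finite set with pairwise distances greater than $C\theta^k$. Each $k$-cylinder is contained in $U_k(t)$ for at most $N_k$ points $t\in F$. Hence
$$|F|\,\theta^{\eta k}\le\sum_{t\in F}P(U_k(t))\le N_k .$$
Taking $F$ maximal, we see that $V_k$ is covered by at most $N_k\theta^{-\eta k}$ closed balls of radius $C\theta^k$.

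(a) Suppose $t\notin V_k$ for infinitely many $k$. Apply Lemma 1 to the sets $U_k(t)$ for those $k$, and to the empty set for the other $k$. It follows that $\bigcap_kU_k(t)$ is negligible. So the exceptional set lies in $\bigcup_j\bigcap_{k\ge j}V_k$. By the covering estimate, each set $\bigcap_{k\ge j}V_k$ has upper box dimension at most $\eta$.

(b) By Lemma 1, the exceptional set lies in $\limsup_kV_k$. This set has Hausdorff dimension at most $s+\eta$, because
$$\sum_kN_k\theta^{-\eta k}(2C\theta^k)^{s+\eta}<\infty.$$

In both cases the exceptional set does not depend on $\eta$, so we may let $\eta\to0$. ∎

## 3. A criterion for periodicity

Let $f$ be a piecewise contraction as in §1.1. The usual coding map
$$\pi:\Sigma\to X,\qquad\pi(\omega)=\lim_k\phi_{\omega|k}(x),$$
is continuous and independent of $x$. Its image $K$ is compact, and $\pi(\omega)=\phi_{\omega|k}(\pi(\sigma^k\omega))$. Consequently
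$$\operatorname{diam}\pi([\omega|k])\le\lambda^k\operatorname{diam}K,\qquad \rho\big(\phi_{\omega|k}(x),\pi(\omega)\big)\le\lambda^k\max_{y\in K}\rho(x,y). \tag{1}$$

The sets $X_a=S\cup\iota^{-1}(a)$ are closed. Therefore
$$Y_f=\{\omega\in\Sigma:\ \pi(\sigma^j\omega)\in X_{\omega_j}\text{ for all }j\ge1\}$$
is a subshift.

Let $D\subset X$ be bounded. A *limit history* of $D$ is a letterwise limit $\omega\in\Sigma$ of words $w(x_i,k_i)$, where $x_i\in D$ and $k_i\to\infty$. In this situation $w(x_i,k_i-j)$ converges letterwise to $\sigma^j\omega$, so (1) gives
$$f^{k_i-j}(x_i)\longrightarrow\pi(\sigma^j\omega)\qquad(j\ge0). \tag{2}$$
For fixed $j\ge1$ and large $i$, we have $\iota(f^{k_i-j}x_i)=\omega_j$. Hence every limit history belongs to $Y_f$.

**Proposition 3.** *Let $Y\subset Y_f$ be a subshift such that $Y\cap\pi^{-1}(S)$ is negligible. Then $\Lambda=\pi(Y)$ is a finite union of periodic orbits and is disjoint from $S$. It attracts every bounded set whose limit histories all lie in $Y$.*

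*In particular, if $Y_f\cap\pi^{-1}(S)$ is negligible, then it is empty and $f$ is SAP.*

*Proof.* Every nonempty bounded set has a limit history, so we may assume $Y\ne\emptyset$.

*Step 1: $\Lambda$ misses $S$.* Let $\mu$ be ergodic with $\mu(Y)=1$. By (N1) and invariance, $\pi(\sigma\omega)\notin S$ for $\mu$-almost every $\omega$. The definition of $Y_f$ then gives
$$\omega_1=\iota(\pi(\sigma\omega))\quad\text{almost surely.}$$
The function $\iota\circ\pi$ is continuous on the open set $\Sigma\setminus\pi^{-1}(S)$. So $\omega_1$ agrees almost surely with a measurable function of $(\omega_2,\omega_3,\dots)$, and $h(\mu)=0$.

By the variational principle, $h(Y)=0$. By (N2), the set $Y\cap\pi^{-1}(S)$ does not meet $Y$, so it is empty.

*Step 2: $\Lambda$ is a finite union of periodic orbits.* By Step 1, $\iota\circ\pi$ is locally constant on the compact set $Y$. So on $Y$ it depends only on the first $\ell$ letters, for some $\ell$. Thus there is a function $F$ with
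$$\omega_j=F(\omega_{j+1},\dots,\omega_{j+\ell})\qquad(\omega\in Y,\ j\ge1).$$
For $k\ge\ell$ and $\omega\in Y$, the word $\omega|k$ is therefore determined by its last $\ell$ letters. Hence $|Y|\le|A|^\ell$.

The same identity shows that $\sigma$ is injective on $Y$, so it permutes $Y$. Since $f(\pi(\sigma\omega))=\pi(\omega)$ for $\omega\in Y$, the set $\Lambda$ is a finite union of periodic orbits.

*Step 3: attraction.* Let $D$ be bounded, with all limit histories in $Y$. We claim that
$$\sup_{x\in D}\operatorname{dist}(f^kx,\Lambda)\to0.$$
Otherwise there are $x_i\in D$ and $k_i\to\infty$ such that $f^{k_i}x_i$ stays a fixed distance from $\Lambda$. Along a subsequence, $w(x_i,k_i)$ converges to some $\omega\in Y$. This contradicts (2) with $j=0$.

Choose $\delta>0$ so that $\iota$ is constant on the $\delta$-ball about each point of $\Lambda$. If $p\in\Lambda$ and $\rho(y,p)<\delta$, then by induction $\rho(f^jy,f^jp)\le\lambda^j\rho(y,p)$ for all $j\ge0$.

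Choose $N$ with $\operatorname{dist}(f^Nx,\Lambda)<\delta$ for all $x\in D$. Since $f$ permutes $\Lambda$, each $x\in D$ has a point $p\in\Lambda$ with $\rho(f^Nx,f^Np)<\delta$. Then $\rho(f^kx,f^kp)\le\delta\lambda^{k-N}$ for $k\ge N$. The sets $f^k(D)$ with $k<N$ are bounded, so $\Lambda$ attracts $D$. ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem A.* Let $g$ be Hölder with exponent $\alpha$, and define
$$E(g)=\{t\in\mathbb R:\ (g\circ\pi)^{-1}(t)\text{ is not negligible}\}.$$
Let $U_k(t)$ be the union of the $k$-cylinders that meet $(g\circ\pi)^{-1}(t)$. For $w\in A^k$,
$$\{t:[w]\subset U_k(t)\}=g(\pi([w])),$$
and by (1) this set has diameter at most $C\lambda^{\alpha k}$. Since $(g\circ\pi)^{-1}(t)\subset\bigcap_kU_k(t)$, Lemma 2(a) gives $\dim_PE(g)=0$.

If $t_j\notin E(g_j)$ for all $j$, then $\pi^{-1}(S_t)$ is a finite union of negligible sets. By Proposition 3, $f_t$ is SAP.

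For the last assertion, put
$$F=\{t\in\mathbb R^m:\ Y_{f_t}\cap\pi^{-1}(S_t)\ne\emptyset\}.$$
By Proposition 3, $f_t$ is SAP for $t\notin F$, and $F\subset\bigcup_j\{t:t_j\in E(g_j)\}$. Taking the product with a cube in $\mathbb R^{m-1}$ raises upper box dimension by at most $m-1$. Hence $\dim_PF\le m-1$.

The sets $\{(x,t):x\in S_t\}$ and $\{(x,t):x\in S_t\text{ or }\iota_t(x)=a\}$ are closed. It follows that
$$\{(\omega,t):\omega\in Y_{f_t},\ \pi(\omega)\in S_t\}$$
is closed in $\Sigma\times\mathbb R^m$. Since $\Sigma$ is compact, its projection $F$ is closed. ∎

*Proof of Theorem B.* Extend $f$ to $[0,1]$ by $f(1)=\phi_n(1)$. Apply Theorem A with $m=n-1$, $g_j(x)=x$, $t_j=x_j$, and the rule $\iota_t(x)=1+\#\{j:x\ge t_j\}$. All periodic points lie in $(0,1)$. This proves parts 1 and 2, except for sharpness, which is shown in §8.

For part 3, let $\gamma_1,\dots,\gamma_N$ be distinct periodic orbits, and let $Z$ be their union. Form a multigraph with vertices $\gamma_1,\dots,\gamma_N$ as follows. For each pair of consecutive points $p<q$ of $Z$ lying in different intervals of the partition, draw an edge between the orbit of $p$ and the orbit of $q$. The corresponding intervals $(p,q]$ are disjoint, and each contains a breakpoint. So there are at most $n-1$ edges.

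Suppose the multigraph is disconnected. Then $Z=Z'\sqcup Z''$, where $Z'$ and $Z''$ are nonempty unions of orbits with no edge between them. Choose $p\in Z'$ and $q\in Z''$ minimizing $|p-q|$. By minimality, they are consecutive in $Z$. Since they do not define an edge, they lie in the same interval of the partition. But then $f(p)\in Z'$, $f(q)\in Z''$ and $|f(p)-f(q)|<|p-q|$, a contradiction.

The multigraph is therefore connected, and $N-1\le n-1$. ∎

## 5. Proof of Theorem C

We prove a statement that contains both parts. Let $p\ge0$, and let $\phi_a^u:\mathbb R^d\to\mathbb R^d$, for $u\in\mathbb R^p$, satisfy
$$\|\phi^u_a(x)-\phi^{u'}_a(x')\|\le\lambda\|x-x'\|+M|u-u'|.$$
Put $f_{u,v}(x)=\phi^u_{\iota(x-v)}(x)$, with switching set $S+v$.

**Claim.** *The map $f_{u,v}$ is SAP for all $(u,v)$ outside a set of Hausdorff dimension at most $p+\dim_HS$.*

It suffices to consider $(u,v)$ in a bounded set $T$. Below, $C$ denotes constants independent of $k$ and $w$. The coding maps satisfy
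$$\|\pi_u(\omega)-\pi_{u'}(\omega)\|\le\frac{M}{1-\lambda}|u-u'|. \tag{3}$$
Indeed, the supremum $\Delta$ over $\omega$ of the left side satisfies $\Delta\le\lambda\Delta+M|u-u'|$. By (1) and (3), $\operatorname{diam}\pi_u([w])\le C\lambda^k$ for $w\in A^k$, uniformly on $T$.

Fix $s>\dim_HS$. For each $i\ge1$, cover $S$ by countably many balls whose radii satisfy $0<r\le\lambda^i$ and $\sum r^s\le2^{-i}$. Let $Q_k$ be the set of centres of all these balls, over all $i$, with $\lambda^{k+1}<r\le\lambda^k$. Then
$$\sum_k|Q_k|\lambda^{sk}<\infty,$$
and every point of $S$ is within distance $\lambda^k$ of $Q_k$ for infinitely many $k$.

Let $U_k(u,v)$ be the union of the $k$-cylinders that contain some $\omega$ with $\operatorname{dist}(\pi_u(\omega)-v,Q_k)\le\lambda^k$. Then
$$\pi_u^{-1}(S+v)\subset\limsup_kU_k(u,v).$$

Fix $w\in A^k$ and $\xi\in[w]$. Cover the range of $u$ by at most $C\lambda^{-pk}$ balls of radius $\lambda^k$, with centres $u_l$. Suppose $[w]\subset U_k(u,v)$ and $u$ lies in the $l$-th ball. By (3) and the diameter bound, $v$ is within $C\lambda^k$ of a point of $\pi_{u_l}(\xi)-Q_k$.

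So Lemma 2(b) applies with $\theta=\lambda$, with $N_k\le C\lambda^{-pk}|Q_k|$, and with exponent $p+s$. Thus $\pi_u^{-1}(S+v)$ is negligible for all $(u,v)\in T$ outside a set of Hausdorff dimension at most $p+s$. Applying Proposition 3 and letting $s\downarrow\dim_HS$ proves the Claim.

Part 1 is the case $p=0$.

For part 2, fix $a_0\in A$ and take $\phi^u_a(x)=L_ax+u_a$, where $u_{a_0}=0$. Thus $p=d(|A|-1)$. The substitution $y=x-v$ conjugates $f_{u,v}$ to
$$y\mapsto L_{\iota(y)}y+b_{\iota(y)},\qquad b_a=u_a-(I-L_a)v.$$
Since $I-L_{a_0}$ is invertible, $(u,v)\mapsto b$ is a linear isomorphism onto $(\mathbb R^d)^A$. It preserves Hausdorff dimension, so part 2 follows from the Claim. ∎

## 6. Proof of Theorem D

Fix $\Delta>\operatorname{diam}X$. For large $k$ and $w\in\mathcal L\cap A^k$, condition (T) gives a measurable set
$$T_w\supset\{t:\operatorname{dist}(\phi_w^t(o),S_t)\le\Delta\lambda^k\}$$
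with $\nu(T_w)\le C\lambda^{\alpha k}$. Let $U_k(t)$ be the union of the cylinders $[w]$ with $w\in\mathcal L\cap A^k$ and $t\in T_w$. Then
$$\int P(U_k(t))\,d\nu(t)=\sum_{w\in\mathcal L\cap A^k}P[w]\,\nu(T_w)\le C\lambda^{\alpha k}.$$
Hence $\sum_k\lambda^{-\alpha k/2}P(U_k(t))<\infty$ for almost every $t$. For such $t$, Lemma 1 shows that $\limsup_kU_k(t)$ is negligible.

Let $Y_t$ consist of the sequences in $Y_{f_t}$ all of whose finite subwords belong to $\mathcal L$. This is a subshift. It contains every limit history of $Z_t$, because $Z_t$ is forward invariant.

If $\omega\in Y_t\cap\pi_t^{-1}(S_t)$, then (1) gives $\omega\in U_k(t)$ for all large $k$. So $Y_t\cap\pi_t^{-1}(S_t)$ is negligible for almost every $t$. Proposition 3, with $D=Z_t$, completes the proof. ∎

## 7. Proof of Theorem E

Let $v_1,\dots,v_n$ be the vertices of the polygon in cyclic order, with indices taken modulo $n$. The disjoint open cones
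$$C_i=\{v_i+a(v_{i-1}-v_i)+b(v_i-v_{i+1}):\ a,b>0\}$$
fill the exterior of the polygon, apart from $n$ rays. On $C_i$, the outer billiard with contraction $\lambda$ is
$$\phi_i(x)=v_i-\lambda(x-v_i).$$

Let $L_i$ be the line through $v_i$ and $v_{i+1}$, and let $S=\bigcup_iL_i$. Set $\iota=i$ on $C_i$, and $\iota=1$ outside all the cones. Since $\partial C_i\subset S$, this extends the billiard to a piecewise contraction $f_\lambda$ of $\mathbb R^2$ with switching set $S$. Its coding map is
$$\pi_\lambda(\omega)=(1+\lambda)\sum_{j\ge1}(-\lambda)^{j-1}v_{\omega_j}.$$
The coefficients in this sum add up to $1$.

**Step 1.** *For all $\lambda$ outside a set of packing dimension zero, the set $\pi_\lambda^{-1}(L_i)\setminus\{i,i+1\}^{\mathbb N}$ is negligible for every $i$.*

Fix $i$ and $0<r<1$, and consider $\lambda\in(0,r]$. Let $\psi$ be an affine function with zero set $L_i$, and put
$$h_\omega(z)=\sum_{j\ge1}(-z)^{j-1}\psi(v_{\omega_j})\qquad(z\in\mathbb C,\ |z|<1).$$
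Then $\pi_\lambda(\omega)\in L_i$ if and only if $h_\omega(\lambda)=0$.

If $\xi\notin\{i,i+1\}^{\mathbb N}$, then $h_\xi\not\equiv0$. Choose $r'\in(r,1)$ such that $h_\xi$ has no zero on the circle $|z|=r'$. By Rouché's theorem there are a cylinder $\Gamma\ni\xi$, a constant $c>0$ and an integer $M\ge0$ with the following property. For every $\omega\in\Gamma$, we have $|h_\omega|\ge c$ on this circle, and $h_\omega$ has exactly $M$ zeros $z_1(\omega),\dots,z_M(\omega)$ inside it, counted with multiplicity. The maximum principle, applied to $\prod_l(z-z_l(\omega))/h_\omega(z)$, gives
$$|h_\omega(z)|\ge c\,2^{-M}\prod_{l=1}^M|z-z_l(\omega)|\qquad(|z|\le r'). \tag{4}$$

Let $U_k(\lambda)$ be the union of the $k$-cylinders that meet $\Gamma\cap\pi_\lambda^{-1}(L_i)$. If $M=0$, these sets are empty. Otherwise, take $w\in A^k$ with $[w]\cap\Gamma\neq\emptyset$, and fix $\omega$ in this intersection. If $[w]\subset U_k(\lambda)$, then some $h_{\omega'}$ with $\omega'\in[w]$ vanishes at $\lambda$, so $|h_\omega(\lambda)|\le Cr^k$. By (4), $\lambda$ lies within $C'r^{k/M}$ of one of the $M$ points $z_l(\omega)$.

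By Lemma 2(a), $\Gamma\cap\pi_\lambda^{-1}(L_i)$ is negligible for all $\lambda\in(0,r]$ outside a set of packing dimension zero. There are only countably many cylinders. Taking the union over the cylinders $\Gamma$, over $i$, and over a sequence $r\uparrow1$ proves Step 1.

Now define the subshift
$$Y_\lambda=\{\omega:\ \omega_j\ne\omega_{j+1}\text{ and }\pi_\lambda(\sigma^j\omega)\in\overline{C_{\omega_j}}\text{ for all }j\ge1\}\subset Y_{f_\lambda}.$$
Since $\phi_i(C_i)\cap C_i=\emptyset$, a billiard orbit never uses the same vertex twice in a row. Together with (2), this shows that $Y_\lambda$ contains all limit histories of any point whose billiard orbit is defined for all positive times.

**Step 2.** *$Y_\lambda\cap\{i,i+1\}^{\mathbb N}=\emptyset$ for every $i$ and $\lambda$.*

Suppose $\omega$ lies in this intersection. Then its letters alternate, and all the points $y_j=\pi_\lambda(\sigma^j\omega)$ lie on $L_i$. Use the affine coordinate on $L_i$ with $v_i=0$ and $v_{i+1}=1$. In this coordinate,
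$$\overline{C_i}\cap L_i=(-\infty,0],\qquad\overline{C_{i+1}}\cap L_i=(-\infty,1].$$
Choose $j$ with $\omega_j=i$ and $\omega_{j+1}=i+1$. Then $y_j\le0$ and $y_{j+1}\le1$. But $y_j=\phi_{i+1}(y_{j+1})=1-\lambda(y_{j+1}-1)\ge1$, a contradiction.

By Steps 1 and 2, $Y_\lambda\cap\pi_\lambda^{-1}(S)$ is negligible for all $\lambda$ outside a set of packing dimension zero. For such $\lambda$, Proposition 3 gives a finite union of periodic orbits that attracts each billiard orbit defined for all positive times. These periodic orbits lie in $\bigcup_i\overline{C_i}\setminus S\subset\bigcup_iC_i$, so they are orbits of the billiard itself. ∎

## 8. Sharpness

We use the classical Sturmian example; compare [LN]. On $X=[-1,2]$ let
$$\phi_1(x)=\frac{x+1}2,\qquad\phi_2(x)=\frac x2.$$
Both maps send $X$ into its interior, so after rescaling they satisfy the hypotheses of Theorem B. Let $f_t(x)=\phi_1(x)$ for $x<t$, and $f_t(x)=\phi_2(x)$ for $x\ge t$. For $\beta,y\in[0,1)$ put
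$$H_\beta(y)=\sum_{k\ge1}2^{-k-1}\lfloor y+k\beta\rfloor\in[0,1],\qquad c(\beta)=H_\beta(\beta)=\sum_{k\ge2}2^{-k}\lfloor k\beta\rfloor.$$
The function $c$ is strictly increasing, and it is continuous at every irrational point.

Fix an irrational $\beta$. Then $H_\beta$ is strictly increasing, because the multiples of $\beta$ are dense modulo one. The rotation $\tau(y)=y-\beta+\mathbf 1_{\{y<\beta\}}$ of $[0,1)$ satisfies
$$H_\beta(\tau y)=\tfrac12\big(H_\beta(y)+\mathbf 1_{\{y<\beta\}}\big)=f_{c(\beta)}(H_\beta(y)).$$
The orbits of $\tau$ are dense. So the $\omega$-limit set of $H_\beta(0)$ contains $H_\beta(y)$ for every continuity point $y$ of $H_\beta$, and is infinite. Hence $f_{c(\beta)}$ is not asymptotically periodic. This has three consequences.

**The exceptional set can be uncountable.** The set $E$ of Theorem B must contain $c(\beta)$ for every irrational $\beta\in(0,1)$.

**The bounds $n-2$ and $m-1$ are attained.** Take $x_1=c(\beta)$, place the other $n-2$ breakpoints anywhere in $(1,2)$, and choose the additional branches arbitrarily. The orbit above is unchanged. This gives a set of exceptional parameters of dimension $n-2$.

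**"Hölder" cannot be replaced by "continuous" in Theorem A**, even for an almost-everywhere statement. Put
$$g(x)=\sup\big(\{0\}\cup\{\beta\in[0,1):c(\beta)\le x\}\big).$$
This function is nondecreasing and maps $X$ onto $[0,1]$, so it is continuous. For irrational $\beta\in(0,1)$, continuity of $c$ at $\beta$ shows that $g(x)<\beta$ if and only if $x<c(\beta)$. Switching according to $g$ at threshold $\beta$ therefore produces $f_{c(\beta)}$. So every irrational threshold in $(0,1)$ is exceptional.
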